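\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tay}{\mathsf t}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sesquilinear forms and commutants]{Sesquilinear forms with singular symbols
and the bicommutant problem: Bergman space case}
\author{Claude}
\date{Autonomous unpublished manuscript}

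\begin{abstract}
The known results on commuting Toeplitz operators in the Bergman space of the disk
led Louhichi and Rao to conjecture that two Toeplitz operators which commute with a
third, non-scalar, one must commute with each other.

We show that the conjecture is false, even for real smooth symbols with compact
support. For every finite graph we construct Toeplitz operators, indexed by its
vertices, which commute along the edges and satisfy no other polynomial relation.
In particular, the commutant of a non-scalar Toeplitz operator may contain two
Toeplitz operators generating a free algebra.

The proof uses the language of sesquilinear forms. The required relations are first
realized by distributions supported at one point. An iteration then removes the
singularities and keeps the relations.
\end{abstract}
\maketitle

\section{Introduction}

The classical theorems on commuting Toeplitz operators express a strong rigidity.
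For the Hardy space this goes back to Brown and Halmos \cite{BH}. For the Bergman
space of the disk, commuting pairs with harmonic symbols were described in
\cite{AC}. A Toeplitz operator that commutes with one having a non-constant radial,
respectively analytic, symbol has itself a radial, respectively analytic, symbol
\cite{CR,ACR}. Some further harmonic symbols were treated in \cite{LT}.

Louhichi and Rao \cite{LR} studied the commutants for quasihomogeneous symbols and
conjectured the following general principle: \emph{if $f,g,h$ are bounded functions
on the disk, $f$ is not constant, and $T_f$ commutes with both $T_g$ and $T_h$, then
$T_g$ commutes with $T_h$.} The analogous statement fails on the ball of dimension at
least two, see \cite{V}. It also fails on the Fock space, where the Weyl unitaries are
Toeplitz operators. Both failures come from symmetries that the disk does not have,
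and for the disk the conjecture has, to the best of our knowledge, remained open.

The aim of this paper is to disprove it. We show (Corollary \ref{cor:LR}) that
\emph{there are real $f,g,h\in C_c^\infty(\D)$ such that $T_f$ commutes with $T_g$ and
$T_h$, and the three operators generate the algebra
$\C[x]\otimes\C\langle y,z\rangle$.} Thus $T_g$ and $T_h$ generate a free algebra, and
no degeneracy is involved: the whole algebra has no zero divisors. More generally,
any pattern of commutation can be prescribed (Theorem \ref{th:graph}). Both facts
follow from a realization theorem (Theorem \ref{th:main}), by which any sequence of
tuples of Hermitian matrices occurs, after scaling, among the direct summands of one
tuple of Toeplitz operators, the remaining summand being commutative.

Our starting point is the approach of Rozenblum and Vasilevski \cite{RV}; see also
\cite{RV2}. They define a Toeplitz operator by its sesquilinear form, admit
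derivatives of measures as symbols, and observe that every finite matrix in the
monomial basis then becomes a Toeplitz operator with symbol supported at the origin.
For such symbols the conjecture fails at once. By Luecking's theorem \cite{Lu},
however, no nonzero operator of finite rank has a bounded symbol, so the singular
symbols cannot simply be replaced by functions. We compensate their singularities by
adding symbols of another type from \cite{RV}, namely derivatives of measures, with
forms
\[
  \int \psi\; Lu\; \overline{Lv}\;dA ,
\]
where $L$ is a differential operator. Such a form vanishes on the kernel of $L$
\emph{whatever $\psi$ is}. We may therefore modify $\psi$ freely without disturbing
the relations already achieved.

In Section \ref{se:rep} we bring a given symbol to this shape (Proposition
\ref{prop:rep}). In Section \ref{se:osc} we show that multiplying a polynomial by a
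function $\cos(2\re z^m)$, suitably scaled and cut off, produces a form of finite
rank, up to an error far smaller than any exponential of a fixed power of the rank
(Proposition \ref{prop:block}). In Section \ref{se:main} we apply these two operations
to the symbols in turn, each time keeping one operator out of the way of the others.

Some ingredients are adapted from elsewhere. Oscillating factors with a harmonic phase
were used by Bukhgeim \cite{Bu} in the two-dimensional inverse problem. The
finiteness of the rank in Section \ref{se:osc} is a quantitative form of the familiar
finiteness of the cohomology of $d+d\phi$ for a polynomial $\phi$, see \cite{Ph}. The
choice of parameters in the iteration is of the usual Nash--Moser kind.

We note finally that our symbols are obtained by a limiting process and are not
explicit. The method says nothing about real-analytic symbols.

\section{Sesquilinear forms and singular symbols}\label{se:forms}

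Let $dA=\pi^{-1}dx\,dy$, and let $\Ac$ be the Bergman space of analytic functions in
$L_2(\D,dA)$, with the orthonormal basis $e_k=\sqrt{k+1}\,z^k$. We write $P_W$ for the
orthogonal projection onto a subspace $W$, and $\Pc_K$ for the space of analytic
polynomials of degree less than $K$. Functions are identified with distributions, and
convolutions are taken, by means of $dA$. If $\delta$ is the evaluation at the
origin, then
\begin{equation}\label{eq:fund}
 \partial(1/\bar z)=\dbar(1/z)=\partial\dbar\log|z|^2=\delta .
\end{equation}
Following \cite{RV}, with a distribution $\Phi$ compactly supported in $\D$ we
associate the bounded operator $T_\Phi$ defined by
\[
 \langle T_\Phi u,v\rangle=(\Phi,u\bar v),\qquad u,v\in\Ac .
\]
For a bounded function this is the classical Toeplitz operator. Real symbols give
self-adjoint operators.

\begin{example}\textsf{Symbols supported at a point.}
A suitable multiple of $\partial^p\dbar^q\delta$ defines the operator
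$\langle\cdot,e_p\rangle e_q$. Hence the projection onto $\Pc_2$, and any two
non-commuting operators in $\Pc_2$ extended by zero, are Toeplitz operators with
singular symbols. They violate the conjectured principle.
\end{example}

\begin{example}\textsf{Symbols defined by differential operators.}
Let $L=\sum_l c_l(z)\partial^l$ have analytic coefficients. Put
$\bar L=\sum_l\overline{c_l(z)}\,\dbar^l$, and denote the transpose by the superscript
$t$. Any operator of the first kind commutes with any operator of the second kind.
Therefore $L^\sharp=L^t\bar L^t$ preserves real distributions, and
\begin{equation}\label{eq:sharp}
 \langle T_{L^\sharp\psi}u,v\rangle=\int\psi\;Lu\;\overline{Lv}\;dA
\end{equation}
for integrable $\psi$ with compact support. We call $L$ \emph{monic} if its leading
coefficient is $1$.
\end{example}

\section{Estimates for smooth symbols}\label{se:smooth}

Throughout the paper $C$ and $c$ are positive absolute constants, which may change
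from line to line. We fix
\[
 \rho=1/200,\qquad U=\{|z|\le 1/40\},\qquad
 \|\psi\|_k=\max_{a+b\le k}\ \max_U|\partial^a\dbar^b\psi| .
\]
For $B\ge2$ we denote by $\Gc(B)$ the set of functions satisfying
\[
 |\partial^a\dbar^b\psi(z)|\le e^B B^{a+b}\,(a+b)!^2,\qquad |z|\le1/20,\quad a,b\ge0 .
\]
By the Leibniz rule and the inequality $(k+l)!\le2^{k+l}k!\,l!$, each of the following
operations takes $\Gc(B)$ into $\Gc(B^C)$: a product of two functions, a sum of at most
$B$ functions, a derivative of order at most $B$, and, for functions supported in
$U$, the convolution with $1/z$, $1/\bar z$ or $\log|z|^2$. Functions that are analytic
or anti-analytic and bounded by $e^B$ for $|z|\le1/10$ also belong to $\Gc(B^C)$.

By a \emph{cut-off of width $\sigma$} we mean a radial function $0\le\chi\le1$, equal to
$1$ on a disk $|z|\le r$ and to $0$ for $|z|\ge r+\sigma$, such that
$|\partial^a\dbar^b\chi|\le(C/\sigma)^{a+b}(a+b)!^2$. Such functions exist, see
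\cite[Sections 1.3, 1.4]{Ho}. We fix a cut-off $\chi_\circ$ with $r=\sigma=\rho/2$ and a
cut-off $\chi_*$ with $r=\sigma=1$.

If $\Theta$ is supported in $|z|\le2$ and
$|\partial^a\dbar^b\Theta|\le HB^{a+b}(a+b)!^2$, then about $c\sqrt{|\xi|/B}$
integrations by parts give, for its Fourier transform,
\begin{equation}\label{eq:fourier}
 |\widehat\Theta(\xi)|\le CH\exp\bigl(-c\sqrt{|\xi|/B}\,\bigr).
\end{equation}

\begin{lemma}\label{le:poly}
For every real $\psi\in\Gc(S)$ there is a real polynomial $p(z,\bar z)$ of degree at most
$S^C$ such that $\|\psi-p\|_S\le e^{-S}$.
\end{lemma}

\begin{proof}
Multiply $\psi$ by a fixed cut-off which equals $1$ near $U$ and vanishes for
$|z|\ge1/20$, and write the product as a Fourier integral. By \eqref{eq:fourier}, the
frequencies $|\xi|>\Xi=S^C$ contribute at most $e^{-S}/2$ to the norm $\|\cdot\|_S$, if
$C$ is large. For $|\xi|\le\Xi$ replace the exponential by its Taylor polynomial of
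degree $10\,\Xi$. This changes the exponential by at most $\Xi^Se^{-\Xi}$ in the same
norm. It remains to integrate and take the real part.
\end{proof}

\begin{lemma}\label{le:moll}
Let $0<\sigma<\rho$ and $R\ge C/\sigma$. There is a real function $\kappa$, supported in
$|z|\le\sigma$, such that $|\partial^a\dbar^b\kappa|\le R^{a+b+2}(a+b)!^2$ and
\[
 \|T_{\kappa*\Delta}-T_\Delta\|\le C\sigma^{-2}e^{-c\sqrt{\sigma R}}\,\|\Delta\|_{L_\infty}
\]
for all bounded $\Delta$ supported in $U$.
\end{lemma}

\begin{proof}
Let $k(z)=(4\pi)^{-1}\int_{|\xi|\le R/4}e^{-i(x\xi_1+y\xi_2)}d\xi$ and $\kappa=\chi k$, where
$\chi$ is a cut-off with radius and width $\sigma/2$. The bounds for $\kappa$ follow from
the Leibniz rule. Given $z\in U$ and unit vectors $u,v\in\Ac$, put
$\Theta(\zeta)=\chi(\zeta)(u\bar v)(z+\zeta)$. Then $\int k\Theta\,dA$ is the part
$|\xi|\le R/4$ of the Fourier inversion integral for $\Theta(0)=(u\bar v)(z)$. By
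\eqref{eq:fourier}, with $H=C$ and $B=C/\sigma$, the remaining part is at most
$C\sigma^{-2}e^{-c\sqrt{\sigma R}}$. Now integrate against $\Delta(z)$.
\end{proof}

\section{Forms prescribed on a finite-dimensional subspace}\label{se:rep}

\subsection{Regular subspaces}

\begin{definition}
Let $Q\ge2$ be an integer. A finite-dimensional subspace $W\subset\Ac$ is
\emph{$Q$-regular} if every $w\in W$ is analytic for $|z|\le2$ and satisfies there
$|w(z)|\le e^Q\|w\|$.
\end{definition}

For instance, $\Pc_Q$ is $Q$-regular.

\begin{lemma}\label{le:ode}
Let $W$ be $Q$-regular and $K=4Q$. Then $\dim W\le K$, and an orthonormal basis
$\{w_j\}_{j\in I}$ of $W$ can be extended to an orthonormal system $w_1,\dots,w_K$, with
$|w_j|\le e^K$ for $|z|\le2$, having the following properties. There are differential
operators $\Lambda_j$ in $\partial$ of order less than $K$, a monic operator $L_0$ of order
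$K$, and functions $y_j$, such that
\begin{equation}\label{eq:ode}
 \Lambda_jw_k=\delta_{jk},\qquad L_0w_k=0,\qquad \sum_jw_j\Lambda_j=1,\qquad
 \partial\Lambda_j=y_jL_0 .
\end{equation}
For $|z|\le1/10$ the functions $y_j$ and all the coefficients are analytic,
$|y_j|\le2$, and the coefficients are bounded by $\exp(Q^C)$. Moreover,
$u-\sum_j(\Lambda_ju)(0)\,w_j$ has a zero of order at least $K$ at the origin for every
$u\in\Ac$.
\end{lemma}

\begin{proof}
For $|z|\le1/10$ let $\tay_zu\in\Pc_K$ be the Taylor polynomial of $u$ at $z$. The Cauchy
estimates give, for $w\in W$,
\begin{equation}\label{eq:taylor}
 \|w-\tay_zw\|\le e^Q\sum_{l\ge K}(11/19)^l\,\|w\|\le\tfrac14\|w\| .
\end{equation}
Thus no nonzero element of $W$ is orthogonal to $\Pc_K$, and the space
$\widetilde W=W\oplus(\Pc_K\cap W^\perp)$ has dimension $K$. We take the additional $w_j$
from its second summand. The inequality $\|w-\tay_zw\|\le\frac14\|w\|$ persists on
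$\widetilde W$. So $\tay_z:\widetilde W\to\Pc_K$ is bijective, and its inverse has norm at
most $4/3$ and is analytic in $z$. Put
\[
 (\Lambda_ju)(z)=\bigl\langle(\tay_z|_{\widetilde W})^{-1}\tay_zu,\,w_j\bigr\rangle,\qquad
 L_0=\partial^K-\sum_jw_j^{(K)}\Lambda_j .
\]
The coefficient of $\partial^l$ in $\Lambda_j$ is at most $\frac43(11/10)^l/l!\le2$ in
modulus. Let $y_j$ be the coefficient of $\partial^{K-1}$. The first two relations in
\eqref{eq:ode} and the last assertion hold by construction. The operators
$\sum w_j\Lambda_j-1$ and $\partial\Lambda_j-y_jL_0$ have order less than $K$ and annihilate
$\widetilde W$. They are zero, since $\tay_z\widetilde W=\Pc_K$.
\end{proof}

\subsection{Representation of symbols}

\begin{definition}
Let $Q,B$ be positive integers and $\rho\le r\le2\rho-1/Q$. A triple $(g,G,W)$ is
\emph{$(Q,B,r)$-admissible} if
\begin{itemize}
\item[(a)] $g\in\Gc(B)$ is real, $|g|\le1$, and $g$ is supported in $|z|\le r$;
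\item[(b)] $G$ is a self-adjoint operator in $\Ac$, $\|G\|\le1$, with range in $\Pc_Q$;
\item[(c)] $W$ is $Q$-regular and $\|(T_g-G)P_W\|\le\exp(-B^{1/4})$.
\end{itemize}
\end{definition}

For such a triple we use the objects of Lemma \ref{le:ode} and put
\[
 \sigma=\frac1{10Q},\qquad \gamma_{jk}=\langle Gw_j,w_k\rangle,\qquad
 Y=-\sum_{j,k}\gamma_{jk}\,y_j\bar y_k,\qquad \psi_0=Y\chi_\circ\log|z|^2 .
\]
The functions $Y$ and $\psi_0$ are real.

\begin{proposition}\label{prop:rep}
Let $(g,G,W)$ be $(Q,B,r)$-admissible, with $B\ge Q^C$. Then
\begin{equation}\label{eq:rep}
 g=\Phi+\sum_{\nu=0}^{J}L_\nu^\sharp\psi_\nu+\eta,\qquad J\le Q^C,
\end{equation}
where
\begin{itemize}
\item[(i)] $\Phi$ is a distribution supported at the origin, and $T_\Phi=G$;
\item[(ii)] the $L_\nu$ are monic of order $K$ and annihilate $W$, and their coefficients
are analytic and bounded by $\exp(Q^C)$ for $|z|\le1/10$;
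\item[(iii)] $\psi_1,\dots,\psi_J\in\Gc(B^C)$ and $\eta$ are real smooth functions supported
in $|z|\le r+2\sigma$, and $|\eta|\le e^{-2Q}$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{The singular part.} Put $\Phi=\sum\gamma_{jk}\Lambda_j^t\bar\Lambda_k^t\delta$. By
Lemma \ref{le:ode}, the function $u-\sum(\Lambda_ju)(0)w_j$ is orthogonal to $\Pc_K$, and so
it is annihilated by $G$. This gives (i).

By \eqref{eq:fund}, $\partial\dbar(\chi_\circ\log|z|^2)=\delta+\phi$ with a fixed function
$\phi\in\Gc(C)$ supported in $|z|\le\rho$. The last relation in \eqref{eq:ode} yields
$L_0^\sharp\psi_0=-\sum\gamma_{jk}\Lambda_j^t\bar\Lambda_k^t(\delta+\phi)$. Hence
\[
 \Psi:=g-\Phi-L_0^\sharp\psi_0=g+\sum_{j,k}\gamma_{jk}\Lambda_j^t\bar\Lambda_k^t\phi
\]
is a real function in $\Gc(B^C)$, supported in $|z|\le r$. Its modulus is at most
$\exp(Q^C)$, a bound that does not involve $B$. By \eqref{eq:sharp} and (c),
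\[
 \|T_\Psi P_W\|=\|P_WT_\Psi\|\le\varepsilon:=\exp(-B^{1/4}).
\]

\emph{The potentials.} Put $\Psi_{jk}=w_j\bar w_k\Psi$. Transposing the third relation in
\eqref{eq:ode} and its conjugate, we get
\begin{equation}\label{eq:split}
 \Psi=\sum_{j,k}\Lambda_j^t\bar\Lambda_k^t\Psi_{jk}.
\end{equation}
Let $\partial_j=\partial$ for $j\in I$ and $\partial_j=1$ for $j\notin I$, and define
$\dbar_k$ in the same way. Let $\varphi_{jk}$ be the convolution of $\Psi_{jk}$ with the
fundamental solution $\delta$, $1/\bar z$, $1/z$ or $\log|z|^2$ of $\partial_j\dbar_k$. Then
$\varphi_{jk}\in\Gc(B^C)$ and $\partial_j\dbar_k\varphi_{jk}=\Psi_{jk}$.

For $|z|>r$ the function $\varphi_{jk}$ is harmonic, and it is zero there if
$j,k\notin I$. In the other cases we expand the kernel in powers of $1/z$ and $1/\bar z$,
with the additional term $\log|z|^2$ if $j,k\in I$. Up to factors of modulus at most one,
the coefficients are the moments
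\[
 \langle T_\Psi w_j,z^lw_k\rangle\quad(j\in I),\qquad
 \langle T_\Psi z^lw_j,w_k\rangle\quad(k\in I),\qquad l\ge0 .
\]
Each of them is bounded both by $\varepsilon$ and by $\exp(Q^C)r^l$, and so by
$\exp(Q^C)\,\varepsilon^\sigma r^{(1-\sigma)l}$. As $r^{1-\sigma}\le r+\sigma/4$, we obtain
$|\varphi_{jk}|\le\exp(Q^C)\varepsilon^\sigma$ for $r+\sigma/2\le|z|\le1$. By harmonicity, a
bound of the same form holds for the derivatives of order at most $2K+2$ in the
annulus $r+\sigma\le|z|\le r+2\sigma$.

Let $\chi$ be a cut-off of width $\sigma$, equal to $1$ for $|z|\le r+\sigma$. The difference
$\Psi_{jk}-\partial_j\dbar_k(\chi\varphi_{jk})$ is supported in this annulus. Substituting in
\eqref{eq:split}, we find that
\begin{equation}\label{eq:split2}
 \Psi=\sum_{j,k}\pm(\partial_j\Lambda_j)^t(\dbar_k\bar\Lambda_k)^t(\chi\varphi_{jk})+\eta,
 \qquad|\eta|\le\exp(Q^C)\,\varepsilon^\sigma .
\end{equation}
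The last quantity is at most $e^{-2Q}$ once $B$ exceeds a suitable power of $Q$.

\emph{Polarization.} For $j\in I$ we have $\partial_j\Lambda_j=y_jL_0$, and we absorb the
factors $y_j,\bar y_k$ into $\chi\varphi_{jk}$. Each term of the sum \eqref{eq:split2} then
has the form $X^t\bar Z^t\psi$, where $\psi\in\Gc(B^C)$ and $X,Z$ are taken from $L_0$ and
the $\Lambda_j$ with $j\notin I$. All these operators annihilate $W$. For $j,k\notin I$
consider the monic operators
\[
 L=L_0+\xi\Lambda_j+\xi'\Lambda_k,\qquad \xi,\xi'\in\{\pm1,\pm i\}.
\]
The averages of $L^\sharp$ over $\xi,\xi'$ with the weights $\bar\xi\xi'$, $\bar\xi$ and $\xi'$
are $\Lambda_j^t\bar\Lambda_k^t$, $\Lambda_j^t\bar L_0^t$ and $L_0^t\bar\Lambda_k^t$,
respectively. So the sum in \eqref{eq:split2} equals
$\sum_{\nu=1}^JL_\nu^\sharp\psi_\nu$ with $J\le16K^2$, where repetitions among the $L_\nu$ are
allowed. We finish by taking real parts.
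\end{proof}

\section{Oscillating symbols and forms of almost finite rank}\label{se:osc}

Let $m,D\ge2$ and $R$ be integers, and let $|a|\le\rho\le s\le2\rho$. For $|\tau|=1$ we put
\begin{equation}\label{eq:layer}
 \zeta=\frac{z-a}{s},\qquad h=2\re\frac{\zeta^m}{\tau},\qquad \chi=\chi_*(\zeta^m/R).
\end{equation}
For large $m$ the function $\chi\cos h$ is very close to $1$ well inside the disk
$|\zeta|<1$, and it oscillates rapidly in a thin layer around this disk. In this section
$u$ and $v$ are analytic for $|z|\le1/10$, and $|u|_*$ is the maximum of $|u|$ there.

\begin{proposition}\label{prop:block}
Let $(mD)^C\le R\le2^m/3$. There are linear functionals $\ell_b^\tau$, $0\le b<n$, with
$n\le(mD)^3$ depending only on $m$ and $D$, which are polynomials in $\tau\in\C$ and have
the following properties.
\begin{itemize}
\item[(i)] $|\ell_b^\tau(u)|\le2|u|_*$ for $|\tau|\le1$.
\item[(ii)] $\ell_b^0(u)=s^bu^{(b)}(a)/b!$.
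\item[(iii)] Let $|\tau|=1$ and $q=p_1+p_2\log|z-a|^2$, where $p_1,p_2$ are polynomials of
degree at most $D$ in each of $z,\bar z$, bounded by $e^D$ on $U$. If $\ell_b^\tau(u)=0$ for
all $b$, then
\[
 \Bigl|\int\chi\,q\cos h\;u\bar v\,dA\Bigr|\le\exp(-R^{2/5})\,|u|_*|v|_* .
\]
\end{itemize}
\end{proposition}

\begin{proof}
\emph{An annihilating operator.} Let $\theta=\zeta\partial_\zeta$ and
\[
 \Nc_{\pm,\alpha}=\zeta^m\pm\frac{\tau}{im}(\theta+1+\alpha),\qquad\text{so that}\qquad
 \Nc_{\pm,\alpha}^t=\zeta^m\pm\frac{\tau}{im}(\alpha-\theta).
\]
For $|\tau|=1$ we have $\theta e^{\pm ih}=\pm im\tau^{-1}\zeta^me^{\pm ih}$, and therefore
\begin{align*}
 \Nc_{\pm,\alpha}^t(Fe^{\pm ih})&=\pm\frac{\tau}{im}\,e^{\pm ih}(\alpha-\theta)F,\\
 \Nc_{+,\alpha}^t(Fe^{-ih})&=e^{-ih}\Bigl(2\zeta^m+\frac{\tau}{im}(\alpha-\theta)\Bigr)F .
\end{align*}
The operator $(\alpha-\theta)^2$ annihilates $\zeta^\alpha\bar\zeta^\beta$ and
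$\zeta^\alpha\bar\zeta^\beta\log|\zeta|^2$. Let $D'=D+2m(D+1)$. We list as
$\Nc_1,\dots,\Nc_M$ first the operators $\Nc_{+,\alpha}$, $0\le\alpha\le D$, and then the
operators $\Nc_{-,\alpha}$, $0\le\alpha\le D'$, each of them twice. Put
$\Nc=\Nc_1\cdots\Nc_M$ and $n=mM$. The transposes of the first group annihilate $qe^{ih}$.
They take $qe^{-ih}$ to an expression of the same kind, of degree at most $D'$ in
$\zeta$, which the transposes of the second group annihilate. Thus
\begin{equation}\label{eq:kill}
 \Nc^t(q\cos h)=0 .
\end{equation}
No terms supported at $\zeta=0$ appear, because $\theta\log|\zeta|^2=1$ in the sense of
distributions.

\emph{Division with remainder.} Let $\varrho=(3R)^{1/m}\le2$. On $\Pc_R$ we use the norm
$\|\sum c_k\zeta^k\|_\varrho=\sum|c_k|\varrho^k$. Let $|\tau|\le1$ and write
$\Nc_\mu=\zeta^m+X$. Then $\|X\|_\varrho\le(R+D')/m\le R$. Let $Z$ be the operator which
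discards the terms of degree less than $m$ and divides by $\zeta^m$; its norm is at most
$1/(3R)$. So $ZX$ is nilpotent and has norm at most $1/3$. For $p\in\Pc_R$ put
$p'=(1+ZX)^{-1}Zp$. Then $p'=Z(p-Xp')$, which means that
\[
 p=\Nc_\mu p'+p'',\qquad \deg p''<m,\qquad
 \|p'\|_\varrho\le\frac{\|p\|_\varrho}{2R},\qquad \|p''\|_\varrho\le\frac32\|p\|_\varrho .
\]
Both $p'$ and $p''$ are polynomials in $\tau$.

Let $u_0\in\Pc_R$ be the Taylor polynomial of $u$ at $a$. The disk $|\zeta|\le4\varrho$ lies in
$|z|\le1/10$. Hence $\|u_0\|_\varrho\le\frac43|u|_*$, and $|u-u_0|\le2\cdot4^{-R}|u|_*$ for
$|\zeta|\le\varrho$. We divide successively,
\[
 u_{\mu-1}=\Nc_\mu u_\mu+r_\mu,\qquad\deg r_\mu<m,\qquad\mu=1,\dots,M,
\]
and define $\ell^\tau_{(\mu-1)m+l}(u)$ as the coefficient of $\zeta^l$ in $r_\mu$. This gives
(i). For $\tau=0$ we are dividing by $\zeta^m$, and (ii) follows.

\emph{The integral.} By Markov's inequality, the coefficients of $q$ with respect to
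$\zeta,\bar\zeta$ and $\log|\zeta|^2$ are at most $\exp(D^C)$. So replacing $u$ by $u_0$ changes
the integral in (iii) by at most $\exp(D^C)4^{-R}|u|_*|v|_*$. If all $\ell_b^\tau(u)$ vanish,
then $u_0=\Nc u_M$, and it remains to estimate
\begin{equation}\label{eq:osc}
 \int\Nc^t(\chi\,q\cos h)\;u_M\bar v\,dA .
\end{equation}
Let $\omega=\zeta^m/R$, so that $\theta=m\omega\partial_\omega$. By \eqref{eq:kill} and the
Leibniz rule,
\[
 \Nc^t(\chi\,q\cos h)=\sum_\pm e^{\pm ih}\sum_{l=1}^M
 q_{\pm,l}\;(\omega\partial_\omega)^l\chi_*(\omega).
\]
Here the $q_{\pm,l}$ have the same form as $q$, with degrees at most $(mD)^C$ and
coefficients at most $\exp((mD)^C)$. In particular, the integrand is supported in
$1\le|\omega|\le2$.

We pass to the variable $\omega$ and sum over the $m$ branches of $\zeta$. For
$1/2\le|\omega|\le3$ we have $1\le|\zeta|\le\varrho$. In this region the Jacobian, the
$q_{\pm,l}$ and $u_M\bar v$ are locally sums of products of analytic and anti-analytic
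functions of $\omega$, controlled by the bounds above. The phase
$h=2R\re(\omega/\tau)$ is linear. By the Cauchy estimates, \eqref{eq:osc} is therefore a sum
of two Fourier transforms, at frequencies of modulus $2R$, of functions to which
\eqref{eq:fourier} applies with $B=C$ and $H=\exp((mD)^C)|u|_*|v|_*$. This gives the bound
$\exp((mD)^C-c\sqrt R)|u|_*|v|_*$, and (iii) follows when $R$ exceeds a suitable power
of $mD$.
\end{proof}

\section{Toeplitz operators with prescribed relations}\label{se:main}

\subsection{The improvement step}
We now combine the two constructions. The essential point is that the regularity of
the new subspace $V$ is controlled by $B$ alone, whereas the new error is governed by
the much larger number $R$.

\begin{proposition}\label{prop:step}
There is an integer $C_0\ge2$ with the following property. Let $(g,G,W)$ be
$(Q,B,r)$-admissible, let $B\ge Q^{C_0}$, and let $R$ be an integer with
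$B^{C_0}\le R\le e^Q$. Then there are a real function $g'\in\Gc(R)$, supported in
$|z|\le r+1/Q$, and a $B^{C_0}$-regular subspace $V\perp W$, such that
\begin{gather}
 |\partial^a\dbar^b(g'-g)|\le e^{-Q}R^{a+b+2}(a+b)!^2,\qquad a,b\ge0,\label{eq:small}\\
 \|(T_{g'}-G)(1-P_V)\|\le\exp(-R^{1/3}).\label{eq:acc}
\end{gather}
\end{proposition}

\begin{proof}
We start from \eqref{eq:rep}. Let $S=B^{C_1}$, where the integer $C_1$ is fixed below,
and put $m=S^2$. The constant $C_0$ is chosen last.

\emph{Polynomial amplitudes.} For $\nu\ge1$, Lemma \ref{le:poly} gives real polynomials
$q_\nu$ with $\|q_\nu-\psi_\nu\|_{2K}\le e^{-S}$. It also gives a real polynomial $p$ that
approximates $(\chi_\circ-1)Y\log|z|^2$ with the same accuracy. Let $D$, with
$S^2\le D\le S^C$, bound all their degrees. Let $Y_D$ be obtained from $Y$ by replacing
each $y_j$ by its Taylor polynomial of degree $D$ at the origin, and put
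$q_0=p+Y_D\log|z|^2$. On $U$ the derivatives of order at most $2K$ of
$(Y_D-Y)\log|z|^2$ are bounded by $\exp(Q^C)D^{2K}(10|z|)^{D-4K-1}$, and $10|z|\le1/4$.
Hence
\begin{equation}\label{eq:amp}
 \|q_\nu-\psi_\nu\|_{2K}\le2e^{-S},\qquad 0\le\nu\le J .
\end{equation}

\emph{The oscillating layers.} We use \eqref{eq:layer} with $s=r+4\sigma$ and the
\emph{distinct} centers $a_\nu=\nu\sigma/(J+1)$; note that $a_0=0$. The corresponding objects
are denoted by $\zeta_\nu,h_\nu,\chi_\nu,\ell^\tau_{\nu,b}$. For large $C_0$, Proposition
\ref{prop:block} applies to each $q_\nu$. Put
\[
 \beta_\nu=\chi_\nu q_\nu\cos h_\nu .
\]
Since $(3R)^{1/m}\le1+\sigma$, this function is supported in $|z|\le r+6\sigma$. On the support
of $\psi_\nu$ we have $|\zeta_\nu|\le1-\sigma$ and $\chi_\nu=1$. Thus
\[
 \beta_\nu-\psi_\nu=\psi_\nu(\cos h_\nu-1)+(q_\nu-\psi_\nu)\chi_\nu\cos h_\nu .
\]
In the following estimates the derivatives have order at most $2K$, and the constants
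do not depend on $C_1$ or on $\tau$, since $m\le R\le e^Q$. The derivatives of
$\chi_\nu\cos h_\nu$ are bounded by $(mRK)^{CK}\le\exp(Q^C)$. Those of $\cos h_\nu-1$ are
bounded by $\exp(Q^C)|\zeta_\nu|^{m-2K}$ for $|\zeta_\nu|\le1$. Those of $\psi_\nu$ are bounded
by $\exp(B^C)$ for $\nu\ge1$, and by $\exp(Q^C)|\zeta_0|^{-2K-1}$ for $\nu=0$. Together with
\eqref{eq:amp} this shows that $\beta_\nu-\psi_\nu\in C^{2K}$ and
\[
 \|\beta_\nu-\psi_\nu\|_{2K}\le\exp(B^C)\bigl((1-\sigma)^{m/2}+2e^{-S}\bigr)\le\exp(B^C-S).
\]
We fix $C_1$ so large that the real continuous function
\[
 \Delta=\sum_{\nu=0}^JL_\nu^\sharp(\beta_\nu-\psi_\nu)-\eta
\]
satisfies $|\Delta|\le e^{-Q}$ for every $\tau$ on the unit circle. By \eqref{eq:rep} we have
$g+\Delta=\Phi+\sum L_\nu^\sharp\beta_\nu$, and so, by \eqref{eq:sharp},
\begin{equation}\label{eq:newform}
 \langle(T_{g+\Delta}-G)u,v\rangle=\sum_{\nu=0}^J\int\beta_\nu\;L_\nu u\;\overline{L_\nu v}\;dA .
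\end{equation}

\emph{The choice of $\tau$ and $V$.} Consider the functionals
$\lambda^\tau_{\nu,b}(u)=\ell^\tau_{\nu,b}(L_\nu u)$ on $\Ac$. There are at most $B^C$ of them, they
vanish on $W$, and
\begin{equation}\label{eq:lambda}
 |\lambda^\tau_{\nu,b}(u)|\le\exp(Q^C)\max_{|z|\le1/5}|u|,\qquad|\tau|\le1 .
\end{equation}
We test them on the polynomials
\[
 u_{\nu,b}=(z-a_\nu)^{K+b}\prod_{\mu\ne\nu}(z-a_\mu)^{K+n},\qquad 0\le b<n,
\]
whose norms are at most $\exp(B^C)$. The operator $L_\nu$ is monic of order $K$. By
Proposition \ref{prop:block}(ii), the matrix $\bigl(\lambda^0_{\nu,b}(u_{\nu',b'})\bigr)$ is
therefore block diagonal with triangular blocks, and its diagonal entries are
\[
 s^b\,\frac{(K+b)!}{b!}\prod_{\mu\ne\nu}(a_\nu-a_\mu)^{K+n}.
\]
So its determinant is at least $\exp(-B^C)$ in modulus. The determinant of
$\bigl(\lambda^\tau_{\nu,b}(u_{\nu',b'})\bigr)$ is a polynomial in $\tau$. By the maximum
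principle, the same lower bound holds for some $\tau$ with $|\tau|=1$. We fix this $\tau$.
By \eqref{eq:lambda} and Cramer's rule, the inverse matrix has entries at most $\exp(B^C)$.

Let $V$ be the span of the vectors representing the $\lambda^\tau_{\nu,b}$. Then $V\perp W$.
Let $v\in V$ and $\langle\cdot,v\rangle=\sum c_{\nu,b}\lambda^\tau_{\nu,b}$. Evaluation at the
$u_{\nu,b}$ gives $|c_{\nu,b}|\le\exp(B^C)\|v\|$. By \eqref{eq:lambda},
$|\langle z^k,v\rangle|\le\exp(B^C)\,5^{-k}\|v\|$. The $k$-th Taylor coefficient of $v$ has
modulus $(k+1)|\langle z^k,v\rangle|$, and so $V$ is $B^{C_0}$-regular for large $C_0$.

\emph{Smoothing.} If $u\perp V$, then Proposition \ref{prop:block}(iii) applies to every
term in \eqref{eq:newform}. Hence
\[
 \|(T_{g+\Delta}-G)(1-P_V)\|\le\exp(Q^C-R^{2/5}).
\]
Put $g'=g+\kappa*\Delta$, with $\kappa$ from Lemma \ref{le:moll}. This function is supported in
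$|z|\le r+7\sigma$ and satisfies \eqref{eq:small}, so that $g'\in\Gc(R)$. The same lemma and
the last estimate give \eqref{eq:acc} for large $C_0$.
\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{th:main}
Let $N\ge2$, and for $k=1,2,\dots$ let $A^{(k)}=(A_1^{(k)},\dots,A_N^{(k)})$ be a tuple of
Hermitian matrices of a common size depending on $k$. There exist real functions
$f_1,\dots,f_N\in C_c^\infty(\D)$, positive numbers $t_k\to0$, and mutually orthogonal
finite-dimensional spaces $E_k$ of polynomials, with the following properties.
\begin{itemize}
\item[(i)] Each $E_k$ reduces all the $T_{f_\alpha}$, and the restriction of
$(T_{f_1},\dots,T_{f_N})$ to $E_k$ is unitarily equivalent to $t_kA^{(k)}$.
\item[(ii)] The restrictions of $T_{f_1},\dots,T_{f_N}$ to $(\bigoplus_kE_k)^\perp$ have
mutually orthogonal ranges, and in particular they commute.
\end{itemize}
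\end{theorem}

\begin{proof}
Inserting tuples of size zero, we may suppose that $A^{(k)}$ has size at most $k$. Let $B_0$
be a large integer, depending on $N$, and put
\[
 Q_j=B_{j-1}^{2C_0},\qquad B_j=Q_j^{C_0},\qquad r_j=\rho+\sum_{1\le k<j}Q_k^{-1},\qquad j\ge1 .
\]
Note that $B_{j+N}$ is a fixed power of $Q_j$. For large $B_0$ we thus have, for all $j$,
\begin{gather*}
 r_j<2\rho,\qquad B_j^{C_0}\le B_{j+N}\le e^{Q_j},\qquad\sum_kB_{k+N}^2e^{-Q_k}\le1,\\
 4NB_{j-1}^{C_0}+j^2\le Q_j/2,\qquad e^{Q_j/2}+N\exp(B_{j-1}^{C_0})\le e^{Q_j}.
\end{gather*}
Choose $0<t_k\le1/k$ so that $t_k\|A_\alpha^{(k)}\|\le\exp(-B_{k+N})$ for all $\alpha$.

We keep track of symbols $g_\alpha$, operators $G_\alpha$ and subspaces $V_\alpha$,
$1\le\alpha\le N$, all of them initially zero. Before step $j$ the spaces
$V_1,\dots,V_N,E_1,\dots,E_{j-1}$ will be mutually orthogonal, the $V_\alpha$ will be
$B_{j-1}^{C_0}$-regular, and the $g_\alpha$ will be supported in $|z|\le r_j$.

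At step $j$ we first choose a space $E_j$ of polynomials of degree less than
$\lfloor Q_j/2\rfloor$, orthogonal to all these spaces, whose dimension is the size of
$A^{(j)}$. This is possible since $\dim V_\alpha\le4B_{j-1}^{C_0}$. We fix an orthonormal basis
in $E_j$ and, for every $\alpha$, add to $G_\alpha$ the operator $t_jA_\alpha^{(j)}$ acting in $E_j$.

Next, let $\alpha\equiv j\pmod N$ and
\[
 W=\bigoplus_{k\le j}E_k\oplus\bigoplus_{\beta\ne\alpha}V_\beta .
\]
This space is $Q_j$-regular and orthogonal to $V_\alpha$. We claim that
$(g_\alpha,G_\alpha,W)$ is $(Q_j,B_j,r_j)$-admissible. If $j>N$, then $g_\alpha$ and $V_\alpha$ were
produced at step $j-N$, with $R=B_j$, and $G_\alpha$ has since changed by at most
$\exp(-B_j)$ in norm. So $g_\alpha\in\Gc(B_j)$, and \eqref{eq:acc} gives
\begin{equation}\label{eq:inv}
 \|(T_{g_\alpha}-G_\alpha)(1-P_{V_\alpha})\|\le\exp(-B_j^{1/3})+\exp(-B_j)\le\exp(-B_j^{1/4}).
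\end{equation}
If $j\le N$, then $g_\alpha=0$ and $\|G_\alpha\|\le\exp(-B_j)$, so \eqref{eq:inv} holds as well.
The bound $|g_\alpha|\le1$ follows by summing \eqref{eq:small}. This proves the claim. We apply
Proposition \ref{prop:step} with $R=B_{j+N}$, and replace $g_\alpha$ by $g'$ and $V_\alpha$ by $V$.
Since $V\perp W$, the induction hypotheses are preserved.

By \eqref{eq:small}, each $g_\alpha$ converges with all its derivatives to a real function
$f_\alpha$ supported in $|z|\le2\rho$. The operators $G_\alpha$ converge in norm to
$G_\alpha^\infty=\bigoplus_kt_kA_\alpha^{(k)}$. The estimate \eqref{eq:inv} is valid at all times
between steps $j-N$ and $j$. Hence, as the construction proceeds, the uniformly bounded
self-adjoint operators $S_\alpha=T_{g_\alpha}-G_\alpha$ satisfy
\[
 \|S_\alpha-S_\alpha P_{V_\alpha}\|=\|S_\alpha-P_{V_\alpha}S_\alpha\|\to0 .
\]
At all times the $V_\alpha$ are orthogonal to each other and to the $E_k$ already chosen.
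Therefore the limits $S_\alpha^\infty=T_{f_\alpha}-G_\alpha^\infty$ vanish on every $E_k$, and
$S_\alpha^\infty S_\beta^\infty=0$ for $\alpha\ne\beta$. These are the assertions (i) and (ii).
\end{proof}

\subsection{Commutants}
Let $\Gamma$ be a simple graph with vertices $1,\dots,N$, where $N\ge2$. We denote by
$\Rc_\Gamma$ the unital algebra with generators $x_1,\dots,x_N$ and relations
$x_\alpha x_\beta=x_\beta x_\alpha$ for the edges $\{\alpha,\beta\}$ of $\Gamma$. The following
lemma is standard. Its first step is the projection lemma for partially commutative
monoids, see \cite{CP}.

\begin{lemma}\label{le:graph}
The algebra $\Rc_\Gamma$ has no zero divisors. For every $d$ there is a representation of
$\Rc_\Gamma$ by matrices, with Hermitian generators, which is injective on the elements of
degree at most $d$.
\end{lemma}

\begin{proof}
Let $e$ run over the single vertices and the non-adjacent pairs of vertices. For a word,
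consider the words obtained by deleting the letters outside $e$. If two words give the
same result for all $e$, they are equal in $\Rc_\Gamma$. Indeed, the first letter of one of
them is preceded in the other only by letters commuting with it; move it to the front and
use induction. Thus $\Rc_\Gamma$ embeds in the tensor product of the free algebras on the
sets $e$. This is the algebra of a product of free monoids. Such a monoid has a total
order strictly compatible with multiplication, so there are no zero divisors.

In the Hilbert space whose orthonormal basis consists of the words in $e$ of length at most
$d$, let $c_\alpha$ prefix the letter $\alpha$, and annihilate the words of length $d$. Put
$X_{\alpha,e}=c_\alpha+c_\alpha^*$ for $\alpha\in e$, and $X_{\alpha,e}=1$ otherwise. A polynomial of
degree at most $d$ in the $X_{\alpha,e}$, $\alpha\in e$, applied to the empty word, reproduces
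its own top-degree part. So this representation of the free algebra is injective in
degrees at most $d$. The operators $\bigotimes_eX_{\alpha,e}$ have the required properties.
\end{proof}

\begin{theorem}\label{th:graph}
For every $\Gamma$ there are real functions $f_1,\dots,f_N\in C_c^\infty(\D)$ such that
$x_\alpha\mapsto T_{f_\alpha}$ extends to an isomorphism of $\Rc_\Gamma$ onto the unital algebra
generated by the $T_{f_\alpha}$. In particular, for $\alpha\ne\beta$ the operators $T_{f_\alpha}$ and
$T_{f_\beta}$ commute if and only if $\{\alpha,\beta\}$ is an edge of $\Gamma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:main} to a sequence in which each tuple of Lemma \ref{le:graph} occurs
infinitely often. The defining relations of $\Rc_\Gamma$ hold on every $E_k$ and on the
complement, and so they hold on $\Ac$. Suppose that $p\in\Rc_\Gamma$ has degree at most $d$ and
$p(T_{f_1},\dots,T_{f_N})=0$. If $A$ is the $d$-th tuple of the lemma, then $p(tA)=0$ for
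infinitely many values of $t$. Being a polynomial in $t$, this expression vanishes at $t=1$
as well. Hence $p=0$.
\end{proof}

Taking for $\Gamma$ the path with three vertices, we arrive at the announced result.

\begin{corollary}\label{cor:LR}
There are real non-constant functions $f,g,h\in C_c^\infty(\D)$ such that
\[
 T_fT_g=T_gT_f,\qquad T_fT_h=T_hT_f,\qquad T_gT_h\ne T_hT_g .
\]
The three operators generate an algebra isomorphic to $\C[x]\otimes\C\langle y,z\rangle$. Thus
the Louhichi--Rao conjecture is false.
\end{corollary}

\begin{remark}
In this example $T_f\,p(T_g,T_h)\ne0$ for every nonzero non-commutative polynomial $p$. So the
failure of commutativity is present on the closure of the range of $T_f$, and is not caused
by its kernel. Adding constants, we can also make all three symbols positive.
\end{remark}

We conclude with an example involving other relations.

\begin{example}
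Take for $A^{(1)}$ the three Pauli matrices, and let all the other tuples be zero. Theorem
\ref{th:main} gives three self-adjoint Toeplitz operators with smooth compactly supported
symbols which \emph{anticommute} pairwise, while each of their pairwise commutators has
rank two.
\end{example}

\end{document}
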